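\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Minimum Weight Perfect Matching\\ via Discounted Blossom Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Park, Chertkov and Shin compute a minimum weight perfect matching of a graph with $n$ vertices and $m$ edges by $O(n^2)$ runs of max-product Belief Propagation (BP). Each run solves a Linear Program (LP) on a graph with contracted blossoms. We reduce the number of runs to $O(\sqrt n)$, independently of the size of the weights, using $O(\sqrt n\,(m+n\log n))$ further arithmetic operations in total. The main change is to discount each blossom inequality in proportion to the size of the blossom. We prove that $T$ runs then produce a matching that has a dual certificate and misses at most $24n/T$ vertices. Hence $12n$ runs solve the problem by themselves, and $\lceil\sqrt n\,\rceil$ runs leave only $O(\sqrt n)$ augmentations to Edmonds' algorithm. The rate $n/T$ is optimal, up to a constant factor, for schemes that contract disjoint odd cycles between runs.
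\end{abstract}

\section{Introduction}

Max-product Belief Propagation (BP) looks for a most likely assignment of a Graphical Model (GM) by passing messages between variables and factors. For matching problems, its behavior is governed by a Linear Programming (LP) relaxation: BP finds the optimum when the relaxation has a unique solution and that solution is integral \cite{BSS,SMW,PS}. On non-bipartite graphs, odd cycles can make the solution fractional.

Ahn, Park, Chertkov and Shin \cite{APCS} overcome this by running BP repeatedly, and contracting or expanding one blossom between runs. Their algorithms, Blossom-LP and Blossom-BP, need $O(n^2)$ runs. The cutting-plane method of Chandrasekaran, V\'egh and Vempala \cite{CVV} (see also \cite{CCKW}) needs $O(n\log n)$ LPs, which are of a more complicated form. This is the smallest published bound that we know for a method of this kind. Other reductions to polynomially many compact LPs appear in \cite{Bar,VE}.

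The analyses in \cite{APCS,CVV} follow the number of odd cycles in the LP solution, and they start afresh whenever this number drops. They therefore pay separately for each of up to $\Theta(n)$ augmentations. We ask whether far fewer LPs than augmentations can suffice, and show that they can.

\paragraph{Contribution.}
We give an algorithm, Discounted Blossom-LP, whose LPs have $O(m)$ variables and can be solved by max-product BP. Between two LPs it only contracts odd cycles and expands blossoms, in $O(m)$ operations. After $T$ iterations it returns a matching that satisfies complementary slackness with a feasible dual solution and misses at most $24n/T$ vertices. No bound on the weights is needed. We draw the following conclusions.
\begin{itemize}
\item[$\circ$] With $T=12n$, the algorithm finds the minimum weight perfect matching by itself.
\item[$\circ$] With $T=\lceil\sqrt n\,\rceil$, it remains to perform $O(\sqrt n)$ searches of Edmonds' algorithm \cite{Edm}. Each takes $O(m+n\log n)$ operations \cite{Gab}.
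\item[$\circ$] Every scheme that builds blossoms by contracting disjoint odd cycles must leave $\Omega(n/T)$ vertices unmatched on some graph, for $T\le n/10$. So our rate is optimal in this class, and a sublinear number of runs requires a step of another kind.
\end{itemize}
For integer weights bounded by $W$, scaling solves the whole problem in $O(m\sqrt n\log(nW))$ time without any LP \cite{GT,DPS}. The second item is therefore of most interest for unrestricted weights, where the best bound we know is Gabow's $O(n(m+n\log n))$ \cite{Gab}. Our work outside the LPs is smaller than this by a factor $\sqrt n$.

Our LP differs from that of \cite{APCS} in two ways. First, a blossom $S$ has to carry only $1-\varepsilon(|S|-1)$ units instead of one, where $\varepsilon$ decreases over time. Every contraction and expansion then lowers a single potential function, which is never reset. Second, the LP accounts for the dual values stored inside each blossom, so that many nested levels can be expanded at once. The price is that solutions are no longer half-integral: in iteration $t$ they have a common denominator $O(t)$.

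Several ingredients come from earlier work. The contracted LP and the formula for the stored dual values are from \cite{APCS}. Treating all odd cycles at once is from \cite{CVV}. The discount was suggested by the recent maximum cardinality matching algorithm of OpenAI \cite{OAI}, which keeps at each odd block a reserve proportional to its size. It is also related to the known fact that large odd sets can be ignored in approximate matching (see \cite{Sin}). Finishing with $O(\sqrt n)$ single augmentations goes back to \cite{HK}.

\paragraph{Organization.}
Section \ref{sec:pre} recalls what we need about matchings and BP. Section \ref{sec:main} presents the algorithms and states the results. Section \ref{sec:proof} proves the main theorem, and the appendix contains the remaining proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Minimum weight perfect matching}

Let $G=(V,E)$ have $n$ vertices, $m$ edges, weights $w\in\mathbb R^E$, and at least one perfect matching. We write $\delta(A)$ for the set of edges with exactly one end in $A$, and $x(F)=\sum_{e\in F}x_e$.

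We assume that $w$ is \emph{generic}, meaning that its entries are linearly independent over $\mathbb Q$. As in \cite{APCS}, this holds with probability one after adding independent continuous noise to the weights. If the noise is small enough, the new optimum is also optimal for the original weights. None of our bounds depends on the size of the noise. A deterministic alternative is noted after Lemma \ref{lem:struct}.

Let $\cL$ be a laminar family of subsets of $V$, each of size at least three, and let $\cA$ consist of $\cL$ and all singletons. The maximal members of $\cA$ are \emph{outer}, and the others are \emph{inner}. The \emph{children} of $S\in\cL$ are the maximal members of $\cA$ properly contained in $S$. We call the sets of $\cL$ \emph{blossoms}, and require that each $S\in\cL$ has an odd number of children, joined in a cycle by a stored edge set $C(S)$.

For $R\in\cA$ and $v\in R$, the usual recursive expansion gives a perfect matching $M(R,v)$ of $R\setminus\{v\}$ made of edges of stored cycles. It has $(|A|-1)/2$ edges inside every member $A\subseteq R$ of $\cA$, and none of its edges leaves a member containing $v$.

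\begin{definition}
A matching $M$ is \emph{certified} by $\cL$ and $\pi\in\mathbb R^{\cA}$ if
\begin{itemize}
\item[$\circ$] $\sum_{A\in\cA:\,e\in\delta(A)}\pi_A\le w_e$ for every edge $e$, with equality (we say that $e$ is \emph{tight}) for every $e\in M$;
\item[$\circ$] every $S\in\cL$ has $\pi_S\ge0$ and contains $(|S|-1)/2$ edges of $M$.
\end{itemize}
\end{definition}

A certified perfect matching has minimum weight. Indeed, its weight is $\sum_A\pi_A$, and every perfect matching $M'$ has weight at least $\sum_A\pi_A|M'\cap\delta(A)|\ge\sum_A\pi_A$. We will use the following bound for one search of Edmonds' algorithm.

\begin{theorem}[\cite{Edm,Gab}]\label{thm:gabow}
Let $M$ be a matching that is certified by $(\cL,\pi)$ and is not perfect. Suppose that all edges of stored cycles are tight, and that the edges of $M$ inside blossoms belong to stored cycles. Then $O(m+n\log n)$ operations produce a triple $(M',\cL',\pi')$ satisfying the same certification and cycle conditions, with $|M'|=|M|+1$.
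\end{theorem}

\subsection{Belief propagation for linear programming}

Consider a GM on binary variables of the form
\begin{equation}\label{eq:gm}
\Pr[Z=z]\ \propto\ \prod_i e^{-c_iz_i}\prod_\alpha\psi_\alpha(z_\alpha),
\end{equation}
where each factor $\psi_\alpha$ is the indicator of a system of linear constraints on the variables indexed by $\alpha$. The associated LP minimizes $c\cdot z$ subject to these constraints and $0\le z\le1$. Park and Shin proved the following criterion, which is also Theorem 1 of \cite{APCS}.

\begin{theorem}[\cite{PS}]\label{thm:ps}
Max-product BP on \eqref{eq:gm} converges to the solution of the associated LP under the following conditions.
\begin{itemize}
\item[C1.] The LP has a unique optimum $z^*$, and $z^*$ is integral.
\item[C2.] Each variable occurs in at most two factors $\psi_\alpha$.
\item[C3.] Whenever $\psi_\alpha(z_\alpha)=1$ and $z_i\ne z_i^*$ with $i\in\alpha$, there is a set $J\subseteq\alpha$ containing $i$ such that exchanging the $J$-coordinates of $z_\alpha$ and $z^*_\alpha$ gives two assignments satisfying $\psi_\alpha$, and at most two variables of $J$ occur in two factors.
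\end{itemize}
\end{theorem}

\section{Main result: Discounted Blossom Belief Propagation}\label{sec:main}

We describe the algorithm in terms of LPs in Section \ref{sec:lp}, and implement it with BP in Section \ref{sec:bp}.

\subsection{Discounted Blossom-LP algorithm}\label{sec:lp}

The algorithm maintains a family $\cL$ of blossoms, initially empty, and a number $y_A$ for every inner set $A$. The contracted multigraph $G^\dagger=(V^\dagger,E^\dagger)$ has the outer sets as vertices. Its edges are the edges of $G$ that join different outer sets, with weights
\[
w^\dagger_e=w_e-\sum_{A\text{ inner}:\ e\in\delta(A)}y_A .
\]
Given $x\in\mathbb R_{\ge0}^{E^\dagger}$, the \emph{load} of $A\in\cA$ is $d(A)=x(\delta(A)\cap E^\dagger)$. The load of a blossom is the sum of the loads of its children. For a vector $b\in\mathbb R^{V^\dagger}$ of \emph{demands}, let $\mathrm{LP}(b)$ be the problem
\begin{equation}\label{eq:lp}
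\begin{aligned}
\text{minimize}\quad& w^\dagger\cdot x+\sum_{S\in\cL\text{ inner}}y_S\max\{0,\,d(S)-1\}\\
\text{subject to}\quad& d(R)=b_R\quad\text{for every outer singleton }R,\\
& d(R)\ge b_R\quad\text{for every outer blossom }R,\\
& d(A)\le1\quad\ \ \text{for every inner singleton }A,\qquad x\ge0 .
\end{aligned}
\end{equation}
We will always have $y_S\ge0$ for inner blossoms. So \eqref{eq:lp} is an LP, with one auxiliary variable for each maximum.

\medskip
\noindent\textbf{Discounted Blossom-LP algorithm}
\smallskip\hrule\smallskip
\noindent For $t=1,\dots,T$, perform Steps \textbf A and \textbf B. Then perform Step \textbf C.

\paragraph{A. Solving the discounted LP.}
Put
\[
\varepsilon_t=\frac{8}{t+40},\qquad \beta_t(S)=1-\varepsilon_t(|S|-1)\quad\text{for }S\subseteq V .
\]
Let $x$ be the solution of \eqref{eq:lp} with demands $b_R=\beta_t(R)$, and let $d$ denote its loads.

\paragraph{B. Updating the blossoms.}
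Both rules refer to $G^\dagger$, $w^\dagger$ and $d$ from Step \textbf A.
\begin{itemize}
\item[(a)] \emph{Expansion.} Delete from $\cL$ every outer blossom of load at least $1$ and every inner blossom of load greater than $1$. For a deleted blossom $B$, call an edge of $C(B)$ \emph{released} if both children that it joins have load less than $1$.
\item[(b)] \emph{Contraction.} Consider each cycle $C$ of $G^\dagger$ that lies in the support of $x$ and avoids the deleted blossoms. Let $S$ be the union of the outer sets on $C$. If $x(\delta(S))<\beta_t(S)$, add $S$ to $\cL$ with $C(S)=C$, and define $y$ on its children by
\begin{equation}\label{eq:y}
y_R+y_{R'}=w^\dagger_e\qquad\text{for every edge }e=RR'\text{ of }C .
\end{equation}
\end{itemize}
Let $H$ be the graph on the updated outer sets that consists of the released edges and of the support edges of $x$ that still join different outer sets.

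\paragraph{C. Termination.}
Take the last graph $H$. While it has a vertex of degree one, match this vertex to its neighbor and remove both. Add a maximum matching of each remaining cycle. Next choose a vertex $v_R$ in every outer set $R$. If $R$ is matched, take the end of its matching edge. Otherwise take an end of any edge of the original $H$ at $R$, or any vertex if there is no such edge. Add all the matchings $M(R,v_R)$ and output the result.
\smallskip\hrule\medskip

We will see that the cycles in rule (b) are odd and disjoint, so \eqref{eq:y} has a unique solution. We will also see that each component of $H$ has at most one cycle, which is odd.

\begin{theorem}\label{thm:main}
For every $T\ge1$, Discounted Blossom-LP outputs a matching that is certified by the final family $\cL$ and some $\pi$, and that leaves at most
\[
\frac{24\,n}{T+40}
\]
vertices unmatched. Apart from solving \eqref{eq:lp}, each step takes $O(m)$ operations. In particular, for $T=12n$ the output is the minimum weight perfect matching.
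\end{theorem}

Stopping early and applying Theorem \ref{thm:gabow} gives the sublinear bound. The details are in Appendix \ref{app:sqrt}.

\begin{corollary}\label{cor:sqrt}
For every $T\ge1$, the minimum weight perfect matching can be computed by solving $T$ instances of \eqref{eq:lp} and the dual of the last one, with
\[
O\big(Tm+(n/T)(m+n\log n)\big)
\]
further operations. In particular, $O(\sqrt n)$ LPs and $O(\sqrt n\,(m+n\log n))$ further operations suffice.
\end{corollary}

It is natural to ask whether contractions and expansions alone can finish in $o(n)$ iterations. They cannot. Call a scheme \emph{cycle-contracting} if it starts with $\cL=\emptyset$ and, in each iteration, expands any number of blossoms and then contracts vertex-disjoint odd cycles of the contracted graph. It may choose them in any way. This class contains our algorithm and that of \cite{APCS}. Appendix \ref{app:lower} proves the following.

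\begin{theorem}\label{thm:lower}
For every even $n$ and every $T$, there is an $n$-vertex graph with a perfect matching and weights in $\{1,3\}$ that has the following property, even after noise in $[0,1/n]$ is added to the weights. If $\cL$ results from $T$ iterations of a cycle-contracting scheme, then every matching certified by $\cL$ and some $\pi$ leaves at least $2\lfloor n/(4T+6)\rfloor$ vertices unmatched.
\end{theorem}

\subsection{Discounted Blossom-BP algorithm}\label{sec:bp}

Treat the load $d(A)$ of each inner set as a variable of its own. The \emph{inputs} of a singleton are the variables $x_e$ of the edges of $E^\dagger$ at it. The inputs of a blossom are the loads of its children.

In iteration $t$, put $D=2(t+40)$. Represent each $x_e$ by $D$ binary copies and each inner load $d(A)$ by $D|A|$ binary copies, each copy standing for $1/D$ units. For a parameter $\gamma>0$, give the $j$-th copy of $x_e$ the cost $w_e+j\gamma$. Give the $j$-th copy of $d(A)$ the cost $-y_A+j\gamma$ if $j\le D$, and $j\gamma$ otherwise. Each $A\in\cA$ has one factor, which requires the sum of all copies of its inputs to be
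\begin{equation}\label{eq:factor}
\begin{cases}
\text{equal to the sum of the copies of }d(A)&\text{if $A$ is inner},\\
\text{equal to }D&\text{if $A$ is an outer singleton},\\
\text{at least }D\beta_t(A)&\text{if $A$ is an outer blossom}.
\end{cases}
\end{equation}
Discounted Blossom-BP performs Step \textbf A by running max-product BP on this GM. The following consequence of Theorem \ref{thm:ps} is proved in Appendix \ref{app:bp}.

\begin{corollary}\label{cor:bp}
For all sufficiently small $\gamma>0$, max-product BP on this GM converges. In its output, the copies of each $x_e$ sum to $D$ times the value of $x_e$ in the solution of Step \textbf A.
\end{corollary}

As in \cite{APCS}, we count runs of BP and do not bound the length of a run.

With the loads as variables, \eqref{eq:lp} is a fractional bidirected flow problem: each variable occurs in at most two node constraints, with coefficient $\pm1$. The usual doubling of nodes turns it into a minimum cost flow problem with $O(n)$ nodes and $O(m)$ arcs. The dual solution needed in Corollary \ref{cor:sqrt} can thus be obtained from the last BP output by one Bellman--Ford computation, which we count as one more run.

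Corollary \ref{cor:sqrt} also gives a reduction from matching to flows. Suppose that these flow problems, which have real costs and polynomially bounded integer capacities after scaling, can be solved together with their duals in $F\ge m$ operations. Optimizing $T$ then solves the matching problem in $O\big(F+\sqrt{Fn(m+n\log n)}\big)$ operations. Any $F=o(n(m+n\log n))$ therefore improves on Gabow's bound.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We show by induction that every iteration starts with the following invariants.
\begin{itemize}
\item[(I1)] $y_S\ge0$ for every inner blossom $S$.
\item[(I2)] If both ends of $e$ lie in one outer set, then $\sum_{A:\,e\in\delta(A)}y_A\le w_e$. Equality holds if $e$ belongs to a stored cycle.
\item[(I3)] Each $y_A$ is a rational combination of weights of edges inside the parent of $A$.
\end{itemize}
They are vacuous when $\cL=\emptyset$. We first study $\mathrm{LP}(b)$ for a fixed pair $(\cL,y)$ that satisfies them.

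Call $b$ \emph{admissible} if $b\le1$ and $\mathrm{LP}(b)$ is feasible. The admissible vectors form a convex set. It contains the demands of Step \textbf A, because a perfect matching of $G$, restricted to $E^\dagger$, is feasible for them.

On the feasible region, the objective of \eqref{eq:lp} equals
\[
f(x)=w\cdot x-\sum_{A\text{ inner}}y_A\min\{d(A),1\}.
\]
By LP duality, a feasible $x$ is optimal if and only if there is a \emph{dual solution} $\pi\in\mathbb R^{\cA}$ with the following properties.
\begin{itemize}
\item[(K1)] For $e\in E^\dagger$, $\sum_{A:\,e\in\delta(A)}\pi_A\le w_e$, with equality if $x_e>0$.
\item[(K2)] For inner $A$, $\pi_A\le y_A$, with equality if $d(A)<1$.
\item[(K3)] For $S\in\cL$, $\pi_S\ge0$. Equality holds if $S$ is inner and $d(S)>1$, or if $S$ is outer and $d(S)>b_S$.
\end{itemize}

\begin{definition}
Let $b$ be admissible and let $x$ be feasible. The \emph{cells} of $x$ are the maximal members of $\cA$ of load at most $1$. They partition $V$. An outer set $R$ is \emph{exact} if $d(R)=b_R$, in which case it is a cell. A cell is \emph{pinned} if it is an exact outer set, or if it contains or equals an inner set of load $1$. Other cells are \emph{free}. The multigraph $\Gamma(x)$ has the cells as vertices and the support of $x$ as edges.
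\end{definition}

\begin{lemma}\label{lem:struct}
For admissible $b$, $\mathrm{LP}(b)$ has a unique optimum $x$. Each component of $\Gamma(x)$ either is a tree with at most one free cell, or has no free cell and exactly one cycle, which is odd.
\end{lemma}

\begin{proof}
The feasible region is compact, so an optimum $x$ exists. Let $K$ be the space of vectors $\Delta$ that vanish outside the support of $x$ and satisfy $\Delta(\delta(R))=0$ for every pinned cell $R$. We claim that $K=\{0\}$.

Otherwise $K$ contains a nonzero rational $\Delta$. If an inner set $A$ has load $1$, then every support edge at its cell $R$ ends in $A$, so $\Delta(\delta(A))=\Delta(\delta(R))=0$. The loads of exact outer sets are also preserved. Hence $x+s\Delta$ is feasible for small $|s|$, and $f(x+s\Delta)$ is affine in $s$ there. Optimality gives
\begin{equation}\label{eq:rel}
\sum_{e\in E^\dagger}w_e\Delta_e-\sum_{A\text{ inner}:\ d(A)<1}y_A\,\Delta(\delta(A))=0 .
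\end{equation}
By (I3), the second sum involves only weights of edges outside $E^\dagger$. So \eqref{eq:rel} contradicts genericity, and the claim holds.

Suppose that there are two optima. Choose $x$ on the open segment between them so that each of the affine functions $x_e$, $d(A)-1$ and $d(R)-b_R$ that vanishes at $x$ vanishes on the whole segment. The difference of the two optima then lies in the space $K$ of this $x$, a contradiction.

Since $K=\{0\}$, each component of $\Gamma(x)$ has at most as many edges as pinned cells. It has no even cycle, since alternating signs along such a cycle would give a vector in $K$. The stated structure follows.
\end{proof}

Genericity is used only in \eqref{eq:rel}. By Cramer's rule and induction on \eqref{eq:y}, that relation can be taken to have integer coefficients bounded by some $Q=n^{O(n)}$. For integer weights, adding $(4Q)^{-i}$ to the $i$-th weight is therefore a deterministic substitute for the noise.

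We can now define the potential. For a cycle $C$ of $\Gamma(x)$ with $|C|$ edges, put
\[
\varphi(C)=\max\{0,\ 2x(C)-|C|+1\}.
\]
Cells have load at most $1$, so $\varphi(C)\le1$. With $x$ the optimum of $\mathrm{LP}(b)$, define
\[
\Phi(b)=\sum_{C\text{ cycle of }\Gamma(x)}\varphi(C)\ +\ \sum_{R\in V^\dagger}\big(d(R)-b_R\big).
\]
All terms are nonnegative. We call $d(R)-b_R$ the \emph{surplus} of $R$.

\begin{lemma}\label{lem:lip}
For admissible $b$ and $b'$, we have $|\Phi(b)-\Phi(b')|\le\|b-b'\|_1$.
\end{lemma}

\begin{proof}
Let $x^s$ be the optimum for the demands $(1-s)b+sb'$, where $0\le s\le1$. The optimal value is piecewise affine in $s$. On each piece, interpolating between the optima at the two ends gives optimal solutions. By uniqueness, $x^s$ is therefore continuous and piecewise affine. Cut $[0,1]$ at finitely many points so that, on each open interval $I$ between them, $x^s$ is affine and the signs of all $x_e$, all $d(A)-1$ and all surpluses are constant. The graph $\Gamma(x^s)$ and its pinned cells are then constant on $I$.

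\emph{Rate of change on $I$.} Dots denote derivatives in $s$. In a tree component, the loads summed with alternating signs give zero. So a free cell $F$ satisfies $|\dot d(F)|\le\sum_R|\dot d(R)|$, where $R$ ranges over the pinned cells of its component. In a component with a cycle $C$, give the sign $+$ to the cells on $C$ and alternate the signs along the attached trees. The signed sum of the loads is $2x(C)$. So $\varphi(C)$ changes at rate at most $\sum_R|\dot d(R)|$, again summed over the pinned cells of the component.

An exact outer set has $\dot d(R)=b'_R-b_R$ and surplus zero. Every other pinned cell has constant load $1$. The surplus of an outer set $R$ that is not exact therefore changes at rate at most $|b'_R-b_R|$ plus the rates $|\dot d(F)|$ of the free cells in $R$. By Lemma \ref{lem:struct}, each component is charged once, either for its free cell or for its cycle. Hence $\Phi$ changes at rate at most
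\[
\sum_{R\text{ exact}}|b'_R-b_R|+\sum_{R\in V^\dagger\text{ not exact}}|b'_R-b_R|=\|b-b'\|_1 .
\]

\emph{Continuity at an endpoint $s_0$ of $I$.} The surpluses are continuous, so we only compare the cycles of the graph $\Gamma_I$ on $I$ with those of $\Gamma_0=\Gamma(x^{s_0})$. Every cell of $\Gamma_I$ has load at most $1$ at $s_0$, and so lies in a cell of $\Gamma_0$. Every edge of $\Gamma_0$ is an edge of $\Gamma_I$.

Let $C$ be a cycle of $\Gamma_I$. If one of its edges vanishes at $s_0$, then the other edges are covered by $(|C|-1)/2$ cells, so $\varphi(C)\to0$ as $s\to s_0$. If no edge vanishes, then $C$ is a closed trail in $\Gamma_0$, and hence a cycle of $\Gamma_0$ by Lemma \ref{lem:struct}.

Conversely, let $C$ be a cycle of $\Gamma_0$. Suppose that its two edges at some cell $R$ end in different cells $R_1,R_2\subsetneq R$ of $\Gamma_I$. Both edges are positive at $s_0$, so the inner sets $R_1$ and $R_2$ have load less than $1$ near $s_0$. They are therefore free in $\Gamma_I$. Cutting $C$ at all such places gives a path of $\Gamma_I$ between two distinct free cells, contrary to Lemma \ref{lem:struct}. So $C$ is a cycle of $\Gamma_I$.

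Thus $\Phi$ is continuous on $[0,1]$, and the lemma follows by integration.
\end{proof}

We now consider iteration $t$. Write $\varepsilon=\varepsilon_t$ and $\beta=\beta_t$. Let $x$, $d$, $\pi$ and $\Phi_t$ be the optimum, the loads, a dual solution and the potential of Step \textbf A. Let $\mathcal X$ be the set of deleted outer blossoms and $\mathcal C$ the set of contracted cycles.

The ancestors of a deleted blossom are deleted too. Hence each $S\in\mathcal X$ is partitioned into $r_S\ge3$ new outer sets, which we call its \emph{pieces}. Each piece has load at most $1$. If $d(S)>1$, the pieces of $S$ are cells. If $d(S)=1$, then $S$ itself is a cell. The amount of change in Step \textbf B is measured by
\[
N=\sum_{C\in\mathcal C}(|C|-1)+\sum_{S\in\mathcal X}(r_S-1).
\]

An outer set that is not deleted is a singleton or has load less than $1$. So it is a cell, and it is pinned only if it is exact. The cycles considered in rule (b) are thus cycles of $\Gamma(x)$. By Lemma \ref{lem:struct}, they are odd and disjoint, have no chords in the support, and pass through exact sets only. If such a cycle $C$ has union $S$, summing the loads along it gives $2x(C)+x(\delta(S))=|C|-\varepsilon(|S|-|C|)$. Equivalently,
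\begin{equation}\label{eq:cycle}
2x(C)-|C|+1=\big(\beta(S)-x(\delta(S))\big)+\varepsilon(|C|-1).
\end{equation}

The next lemma says that a large potential forces many changes.

\begin{lemma}\label{lem:many}
$\Phi_t\le\frac52N+\varepsilon n$.
\end{lemma}

\begin{proof}
A contracted cycle has $\varphi(C)\le1\le|C|-1$. A cycle that is considered but not contracted has $\varphi(C)\le\varepsilon|C|$ by \eqref{eq:cycle}, so these cycles contribute at most $\varepsilon|V^\dagger|$ in total. Every other cycle of $\Gamma(x)$ uses a cell contained in some $S\in\mathcal X$. For each $S$ there are at most $r_S\le\frac32(r_S-1)$ such cycles, and each contributes at most $1$.

An outer set $R\notin\mathcal X$ has surplus at most $\varepsilon(|R|-1)$. A set $S\in\mathcal X$ has $d(S)\le r_S$, and hence surplus at most $(r_S-1)+\varepsilon(|S|-1)$. Since $\sum_{R\in V^\dagger}(|R|-1)=n-|V^\dagger|$, adding these bounds proves the lemma.
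\end{proof}

\begin{claim}\label{claim:H}
Each component of $H$ has at most one cycle. Each cycle of $H$ is an uncontracted cycle of $\Gamma(x)$, or is $C(B)$ for a deleted blossom $B$.
\end{claim}

\begin{proof}
Let $H_0$ be $H$ without the released edges. It arises from $\Gamma(x)$ by contracting the cycles of $\mathcal C$ and splitting the cells that belong to $\mathcal X$ into their pieces. So each component of $H_0$ has at most one cycle, which is an uncontracted cycle of $\Gamma(x)$.

Call a piece \emph{light} if its load is less than $1$. We check that a light piece $R$ of positive load lies in a free cell. If $R$ is itself a cell, this is clear. Otherwise its cell is its parent $S\in\mathcal X$, and $d(S)=1>\beta(S)$. Since $0<d(R)<1$, no child of $S$ has load $1$. So $S$ is free.

It follows that a component of $H_0$ containing a light piece is a tree. It contains no second light piece, because a path between the two would give a nonempty trail of $\Gamma(x)$ with both ends in free cells, which Lemma \ref{lem:struct} excludes. The released edges of $C(B)$ join light pieces whose parent is $B$. Hence a component of $H$ with a released edge is a part of one cycle $C(B)$, with trees attached.
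\end{proof}

The key step is that every change lowers the potential. Primes will refer to the family obtained in Step \textbf B.

\begin{lemma}\label{lem:step}
Step \textbf B preserves (I1)--(I3). For the updated family there is an admissible $b'$ such that
\begin{equation}\label{eq:step}
\Phi'(b')+\sum_{R}|b'_R-\beta(R)|\ \le\ \Phi_t-\varepsilon N ,
\end{equation}
where $R$ ranges over the updated outer sets. The optimum $x'$ for $b'$ is supported on $H$, and all its loads are at most $1$. Moreover, $\pi$, extended by $0$ on the new blossoms, is a dual solution for $x'$ under which all edges of $H$ are tight.
\end{lemma}

\begin{proof}
\emph{Invariants.} Expansion does not affect the sets that remain inner. Let $C\in\mathcal C$ have union $S$. The blossoms on $C$ have load less than $1$, so $\pi=y$ on the inner sets that they contain, by (K2). By (K1), the values of $\pi$ on the children of $S$ solve \eqref{eq:y}. Thus $y=\pi$ on all members properly contained in $S$. Now (I1) follows from (K3), (I2) from (K1), and (I3) from \eqref{eq:y}.

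\emph{The vector $x'$.} Keep the values of $x$ on the old edges of $E^\dagger$ that still join different outer sets. For each deleted blossom $B$ we define values $q$ on $C(B)$. All other edges get the value $0$.

Let $B$ have children $B_1,\dots,B_k$. Put $\tau_i=\min\{d(B_i),1\}$ and $\tau=\sum_i\tau_i$. Then $\tau\ge1$, because $d(B)\ge1$. Let $\chi_i$ be the incidence vector of the matching in $C(B)$ that misses only $B_i$, and start from $q=\sum_i(\tau_i/\tau)\chi_i$. This vector has total value $(k-1)/2$ and degree $1-\tau_i/\tau$ at $B_i$. For each $i$ in turn, lower $q$ on the edges at $B_i$ just enough that the degree there is at most $1-\tau_i$. This removes at most $\sum_i(\tau_i-\tau_i/\tau)=\tau-1$ in total. The resulting $q$ is supported on released edges, has $2q(C(B))\le k-1$, and satisfies
\begin{equation}\label{eq:lift}
\sum_{i=1}^k\big(1-\tau_i-q(\delta(B_i))\big)=k-\tau-2q(C(B))\le\tau-1 .
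\end{equation}
Every updated outer set $R$ now has load $d'(R)\le1$.

Sum \eqref{eq:lift} over the deleted blossoms $B\subseteq S$, for a fixed $S\in\mathcal X$. On the left, a deleted child contributes $0$ and a piece $R$ contributes $1-d'(R)$. On the right, a piece contributes $d(R)$. Each deleted blossom contributes $-1$ in its own inequality and, unless it is $S$, contributes $+1$ in that of its parent. Therefore
\begin{equation}\label{eq:pieces}
\sum_{R\text{ piece of }S}\big(1-d'(R)\big)\le d(S)-1 .
\end{equation}

\emph{Optimality.} Put $b'_R=d'(R)$ if $R$ is a piece or a new blossom, and $b'_R=\beta(R)$ for the other outer sets. Then $b'\le1$, and $x'$ is feasible for $b'$.

Deleted blossoms have $\pi_B=0$ by (K3); for the outer ones this uses $\beta(B)<1$. So the update changes none of the sums in (K1). An edge that enters $E^\dagger$ satisfies the inequality of (K1) by (K2) and (I2). A released edge leaves only members of load less than $1$, where $\pi=y$, so it is tight by (I2). This proves (K1) and the tightness of $H$.

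Inside a new blossom or a light piece, we have $\pi=y$ and all new loads are at most $1$. Inside every other outer set, the loads have not changed. Pieces and new blossoms are exact for $b'$. Hence (K2) and (K3) hold, and $x'$ is the optimum for $b'$.

\emph{The potential.} The cells of $x'$ are the updated outer sets, so $\Gamma(x')$ is a subgraph of $H$. A cycle $C(B)$ has $\varphi=0$, because $2q(C(B))\le k-1$. By Claim \ref{claim:H},
\begin{equation}\label{eq:drop}
\Phi'(b')\le\Phi_t-\sum_{C\in\mathcal C}\varphi(C)-\sum_{S\in\mathcal X}\big(d(S)-\beta(S)\big).
\end{equation}
For a new blossom $S$ with cycle $C$, equation \eqref{eq:cycle} gives
\[
|b'_S-\beta(S)|=\varphi(C)-\varepsilon(|C|-1).
\]
For $S\in\mathcal X$, inequality \eqref{eq:pieces} gives
\[
\sum_{R\text{ piece of }S}|b'_R-\beta(R)|\le d(S)-1+\varepsilon(|S|-r_S)=\big(d(S)-\beta(S)\big)-\varepsilon(r_S-1).
\]
Adding these relations to \eqref{eq:drop} proves \eqref{eq:step}.
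\end{proof}

\begin{lemma}\label{lem:rate}
$\Phi_t\le2\varepsilon_tn$ for every $t$.
\end{lemma}

\begin{proof}
For $t=1$ there are no blossoms and at most $n/3$ cycles, so $\Phi_1\le n/3\le2\varepsilon_1n$. Assume the bound for $t$. On the updated outer sets, $\beta_t$ and $\beta_{t+1}$ differ by at most $(\varepsilon_t-\varepsilon_{t+1})n$ in the $\ell_1$ norm. Lemmas \ref{lem:lip} and \ref{lem:step}, followed by Lemma \ref{lem:many} and the induction hypothesis, give
\begin{align*}
\Phi_{t+1}&\le\Phi_t-\varepsilon_tN+(\varepsilon_t-\varepsilon_{t+1})n\\
&\le\big(1-\tfrac25\varepsilon_t\big)\Phi_t+\tfrac25\varepsilon_t^2n+(\varepsilon_t-\varepsilon_{t+1})n\\
&\le2\varepsilon_{t+1}n+3(\varepsilon_t-\varepsilon_{t+1})n-\tfrac25\varepsilon_t^2n .
\end{align*}
Since $\varepsilon_t-\varepsilon_{t+1}\le\varepsilon_t^2/8$ and $\frac38<\frac25$, this is at most $2\varepsilon_{t+1}n$.
\end{proof}

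It remains to examine Step \textbf C. Apply Lemma \ref{lem:step} to iteration $T$.

\paragraph{The output is large.}
Matching a vertex of degree one to its neighbor removes edges of total $x'$-value at most $1$. By Claim \ref{claim:H}, only isolated vertices and odd cycles remain at the end. A remaining cycle $C$ yields $(|C|-1)/2$ edges. This is at least $x'(C)$ if $C$ is the cycle of a deleted blossom. Otherwise $C$ is a cycle of $\Gamma(x')$, and this is at least $x'(C)-\varphi(C)/2$. So the matching found in $H$ has at least $\sum_ex'_e-\Phi'(b')/2$ edges.

Each unmatched outer set contributes exactly one unmatched vertex of $G$. The number of these vertices is therefore at most
\begin{align*}
\sum_R\big(1-d'(R)\big)+\Phi'(b')
&\le\sum_R\big(1-\beta_T(R)\big)+\sum_R|b'_R-\beta_T(R)|+\Phi'(b')\\
&\le\varepsilon_Tn+\Phi_T\ \le\ \frac{24\,n}{T+40}.
\end{align*}
Here we used $d'(R)\ge b'_R$, then \eqref{eq:step}, and then Lemma \ref{lem:rate}.

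\paragraph{The output is certified.}
By (K1)--(K3) and (I2), $\pi$ satisfies the inequality of every edge and is nonnegative on blossoms. The edges of $H$ are tight, and every blossom contains the required number of matching edges.

Suppose that an inner set $A$ in an outer set $R$ has $\pi_A<y_A$. Then $R$ is a piece and $d(A)=d(R)=1$. So all edges of $H$ at $R$ end in $A$, and there is at least one. Hence $v_R\in A$, and no edge of $M(R,v_R)$ leaves $A$. The edges of $M(R,v_R)$ thus leave only members on which $\pi=y$, so they are tight by (I2).

\medskip
For $T=12n$, the number of unmatched vertices is even and less than $2$. The output is then a certified perfect matching, and so it is optimal. Finally, $w^\dagger$ and the loads are computed by traversing the laminar family and scanning the edges. The other operations scan the family, or graphs with at most one cycle per component. Each step thus takes $O(m)$ operations. This proves Theorem \ref{thm:main}. \qed

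\section{Conclusion}

Discounting the blossom inequalities gives a convergence rate of $O(n/T)$ that does not depend on the weights. The worst-case number of iterations of the best cycle-contracting scheme is therefore $\Theta(n)$, and $O(\sqrt n)$ runs suffice when Edmonds' searches finish the matching. These searches are combinatorial and are not runs of BP. Our lower bound does not cover schemes that build blossoms in other ways. We have not been able to decide whether polylogarithmically many runs, with near-linear work between them, can suffice.

\begin{thebibliography}{99}
\bibitem{APCS} S. Ahn, S. Park, M. Chertkov and J. Shin. Minimum weight perfect matching via blossom belief propagation. NIPS, 2015. arXiv:1509.06849.
\bibitem{Bar} F. Barahona. Reducing matching to polynomial size linear programming. \emph{SIAM J. Optim.} 3, 1993.
\bibitem{BSS} M. Bayati, D. Shah and M. Sharma. Max-product for maximum weight matching: convergence, correctness, and LP duality. \emph{IEEE Trans. Inform. Theory} 54, 2008.
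\bibitem{CVV} K. Chandrasekaran, L. A. V\'egh and S. Vempala. The cutting plane method is polynomial for perfect matchings. \emph{Math. Oper. Res.} 41, 2016. arXiv:1207.5813.
\bibitem{CCKW} A. Q. Chen, K. K. H. Cheung, P. M. Kielstra and A. Winn. Revisiting a cutting plane method for perfect matchings. arXiv:1908.10989.
\bibitem{DPS} R. Duan, S. Pettie and H.-H. Su. Scaling algorithms for weighted matching in general graphs. \emph{ACM Trans. Algorithms} 14, 2018.
\bibitem{Edm} J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.
\bibitem{Gab} H. N. Gabow. Data structures for weighted matching and extensions to $b$-matching and $f$-factors. \emph{ACM Trans. Algorithms} 14, 2018.
\bibitem{GT} H. N. Gabow and R. E. Tarjan. Faster scaling algorithms for general graph-matching problems. \emph{J. ACM} 38, 1991.
\bibitem{HK} J. E. Hopcroft and R. M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM J. Comput.} 2, 1973.
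\bibitem{OAI} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{PS} S. Park and J. Shin. Max-product belief propagation for linear programming: applications to combinatorial optimization. UAI, 2015. arXiv:1412.4972.
\bibitem{SMW} S. Sanghavi, D. Malioutov and A. Willsky. Belief propagation and LP relaxation for weighted matching in general graphs. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{Sin} M. Sinha. Lower bounds for approximating the matching polytope. SODA, 2018. arXiv:1711.10145.
\bibitem{VE} P. Ventura and F. Eisenbrand. A compact linear program for testing optimality of perfect matchings. \emph{Oper. Res. Lett.} 31, 2003.
\end{thebibliography}

\appendix

\section{Proof of Corollary \ref{cor:sqrt}}\label{app:sqrt}

Let $M$ be the output after $T$ iterations, and let $\pi$ be the certificate obtained in Section \ref{sec:proof} from a dual solution of the last LP. To apply Theorem \ref{thm:gabow}, we must make all stored cycles tight. By (I2), it suffices to arrange that $\pi=y$ on all inner sets.

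This can fail only inside a piece $R$ of load $1$, and only on members of load $1$. These members, together with $R$, form a chain, and they all contain $v_R$. Let $A$ be the smallest inner set of the chain with $\pi_A<y_A$, and let $B$ be the largest blossom of the chain with $\pi_B>0$. If both exist and $A\subsetneq B$, raise $\pi_A$ and lower $\pi_B$ by $\min\{y_A-\pi_A,\pi_B\}$.

This preserves the certificate. The dual sum increases only on edges inside $B$, and their inequalities follow from $\pi\le y$ and (I2). The only edge of $M$ that can leave $A$ or $B$ is the edge at $v_R$, and it leaves both.

Repeat the operation while it applies. Each repetition moves $A$ up or $B$ down the chain, so the total time is $O(n)$. Then, while some outer blossom has $\pi$-value $0$, delete it. Every remaining inner set lies properly inside a blossom of positive $\pi$-value. It therefore has $\pi=y$, since otherwise the operation would still apply.

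By Theorem \ref{thm:main}, at most $12n/(T+40)$ applications of Theorem \ref{thm:gabow} now give a certified perfect matching. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Put $q=T+1$. A \emph{windmill} consists of $q$ triangles that share one vertex, the hub, with all edges of weight $1$. A \emph{block} consists of two windmills and an edge of weight $3$ between their hubs. It has $4T+6$ vertices. Its only perfect matching uses the edge between the hubs and has weight $2q+3$. Take $\lfloor n/(4T+6)\rfloor$ disjoint blocks, and add isolated edges of weight $1$ to reach $n$ vertices.

By induction, every blossom is a union of triangles of one windmill, and every cycle of the contracted graph is a triangle through the outer set containing a hub. Disjoint cycles lie in different windmills. So this outer set gains at most one triangle per iteration. After $T$ iterations, every windmill still has a triangle whose two non-hub vertices lie in no blossom.

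Fix a block. Let $x$ be $1/2$ on one such triangle in each of its windmills, $1$ on the edge opposite the hub in every other triangle, and $0$ elsewhere. Then $x(\delta(A))=1$ for every $A\in\cA$ in the block. With the noise included, $w\cdot x\le2q+\frac32$.

If a matching certified by $(\cL,\pi)$ covered the whole block, its weight on the block would be
\[
\sum_{A\text{ in the block}}\pi_A=\sum_{A\text{ in the block}}\pi_A\,x(\delta(A))\le w\cdot x<2q+3,
\]
which is impossible. So the matching misses at least two vertices in every block. \qed

\section{Proof of Corollary \ref{cor:bp}}\label{app:bp}

We verify the conditions of Theorem \ref{thm:ps}. Let $x$ be the solution of Step \textbf A.

\emph{Condition C1.} The load of every pinned cell is a multiple of $1/(t+40)$. By Lemma \ref{lem:struct}, these loads determine $x$: repeatedly remove a pinned leaf of $\Gamma(x)$, and then solve the equations on the remaining odd cycles. The last step divides by two. Hence $Dx$ is integral.

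Consider the LP associated with the GM, first for $\gamma=0$. Summing the copies of each edge and dividing by $D$ maps its feasible region onto that of \eqref{eq:lp}. By (I1), the cheapest preimage of a point $\tilde x$ has cost $Df(\tilde x)$. So every optimum maps to $x$.

For sufficiently small $\gamma>0$, every optimum is also optimal for $\gamma=0$. The copies of each variable then have a prescribed integer sum, namely $Dx_e$ or $Dd(A)$. Their costs increase strictly with $j$, so they must be filled in order. The optimum is thus unique and integral.

\emph{Condition C2.} A copy of $x_e$ occurs in the factors of the two ends of $e$. A copy of $d(A)$ occurs in the factors of $A$ and of its parent.

\emph{Condition C3.} Each factor in \eqref{eq:factor} has the form $\sum_ja_jz_j=h$ or $\sum_ja_jz_j\ge h$, with $a_j=\pm1$. Let $z$ satisfy it, and let $z_i\ne z^*_i$. If some $j$ has $a_j(z_j-z^*_j)=-a_i(z_i-z^*_i)$, take $J=\{i,j\}$. The exchange then preserves both sums. Otherwise all nonzero terms $a_j(z_j-z^*_j)$ have the same sign, and we take $J=\{i\}$. Both new sums then lie between the sums for $z$ and for $z^*$, so both satisfy the constraint. \qed

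\end{document}
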